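\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A short proof of Duursma's outer bound for exact repair codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duursma gave an outer bound for exact-repair regenerating codes whose distance to the functional-repair bound grows without limit with the parameters of the code. We derive it by adding two elementary inequalities. One is the cut-set bound, with the helper information grouped by sender. The other compares two applications of the chain rule. The proof covers all parameters and all codes, linear or not. It also raises the savings in the bound from $\ell m\beta$ to $\binom{\ell+m}{2}\beta$.
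\end{abstract}

\section*{Introduction}

A regenerating code spreads a file of size $B$ over nodes of size $\alpha$. Any $k$ nodes determine the file, and a lost node can be restored from $d$ helpers that each send a message of size $\beta$. Dimakis, Godfrey, Wu, Wainwright and Ramchandran \cite{DGWWR10} defined these codes and proved the cut-set bounds
\begin{equation} \label{Bq}
B \leq B_q = q\alpha + \sum_{j=q+1}^{k} (d+1-j)\beta, \qquad 0 \leq q \leq k.
\end{equation}
These describe the full trade-off under functional repair. Under exact repair, where the lost contents must be reproduced, they do not. Tian \cite{T14} showed this for four nodes and $k=d=3$, and Sasidharan, Senthoor and Kumar \cite{SSK13} showed it for all $k \geq 3$. Duursma then obtained an unbounded gap from the following theorem, which is the result displayed in the introduction of \cite{D14} and proved there as Theorem 3.2.

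\begin{quote}
\emph{Suppose that $q,\ell,m \geq 1$ and $q+\ell+m \leq k$. If the sets $V_1,\ldots,V_{n-2} \subseteq \{\ell+m+1,\ldots,d+1\}$ have sizes $q_s \leq k-\ell-m$ and no element is common to all of them, then}
\begin{equation} \label{D}
nB \leq B_q + \sum_{s=1}^{n-2} B_{q_s} + B_{\ell+m} - \ell m \beta.
\end{equation}
\end{quote}

Here $n \geq 3$ counts the terms in the bound and is not the length of the code. We give a simpler proof of (\ref{D}). The second bound of \cite{D14}, which extends \cite{SSK13}, is a separate result and is not treated here.

The original proof is the only earlier proof of the general statement that we know. It chooses a partition of the helpers adapted to the sets $V_s$, builds $n$ cuts, and splits the $s$-th cut into two parts $A_s$ and $a_s$. The parts $a_s$ are of four different kinds. They have to be arranged so that $A_s$ determines $a_t$ for every pair $s<t$, and so that $a_1,\ldots,a_{n-1}$ determine $a_n$. Our proof has no partition and no conditions between different cuts. Each $V_s$ gives a cut-set bound on its own, and to their sum we add one inequality that does not involve the $V_s$. The result is (\ref{D}) with a weaker hypothesis and with $\binom{\ell+m}{2}$ in place of $\ell m$ (Theorem \ref{main}).

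The tools are known ones. Grouping helper information by sender goes back to Shah, Rashmi, Kumar and Ramchandran \cite{SRKR12} and to \cite{SSK13}. The closest earlier argument is that of Mohajer and Tandon \cite{MT15}, reviewed and improved in \cite{SPK16}, who bound $3B$ by estimating helper information both by sender and by receiver. Our two propositions should be read as variants of that argument. Proposition \ref{two} is also close to the chain rule refinement of (\ref{Bq}) in \cite{D15}, and an estimate of the form (\ref{row}) is used for secure codes in \cite{YLSY18}. What we add is the deduction of (\ref{D}) from these tools, by keeping only the messages to the first $\ell+m$ nodes and applying the identity (\ref{id}), and the stronger bound that comes with it.

Sharper results are now available for special classes of codes. Tian \cite{T26} determined the trade-off for $k=d$, and recent preprints address linear codes \cite{Lin26} and the case $k=4$ \cite{Cas26}. None of the cited results is used in our proof.

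Section \ref{S:1} fixes the notation and shows the argument for the smallest case. Section \ref{S:2} proves the two inequalities. Section \ref{S:3} adds them and gives examples.

\section{Constraints on random variables} \label{S:1}

Let $k \leq d$. We use only $d+1$ nodes of the code, numbered $1,\ldots,d+1$, each repaired by the other $d$. The random variable $M$ is the file, $W_i$ is the contents of node $i$, and $S_i^j$ is the message from node $i$ for the repair of node $j$. Write $S^j = (S_i^j : i \neq j)$ for everything that node $j$ receives. We say that $X$ determines $Y$ if $H(Y|X)=0$. The constraints are
\[
H(M)=B, \qquad H(W_i) \leq \alpha, \qquad H(S_i^j) \leq \beta,
\]
together with
\[
\text{$W_i$ determines $S_i^j$,} \qquad \text{$S^j$ determines $W_j$,} \qquad \text{any $k$ of the $W_i$ determine $M$.}
\]
We abbreviate $W_{<i} = (W_1,\ldots,W_{i-1})$ and $S^{<i} = (S^1,\ldots,S^{i-1})$.

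By (\ref{Bq}), $B_j - B_{j-1} = \alpha - (d+1-j)\beta$. This difference grows by $q\beta$ when $j$ is replaced by $j+q$. Summing over $1 \leq j \leq p$ gives
\begin{equation} \label{id}
B_0 + B_{p+q} = B_p + B_q + pq\beta, \qquad p+q \leq k.
\end{equation}

\subsection{The case $k=d=3$}

The variables $W_4, S_2^1, S_3^1, S_3^2$ determine first $W_1$, then $W_2$, and hence the file. Therefore
\[
B \leq \alpha + H(S_2^1) + H(S_3^1 S_3^2).
\]
Proposition \ref{two} below has the same two entropies on the other side,
\[
2B + H(S_2^1) + H(S_3^1 S_3^2) \leq 3\alpha + 6\beta.
\]
The sum is Tian's inequality $3B \leq 4\alpha+6\beta$. The general proof consists of the same two steps.

\section{Rows of helper information} \label{S:2}

Fix $p$ with $1 \leq p \leq k$. The \emph{row} of node $i$ and its \emph{redundancy} are
\[
R_i = ( S_i^j : j < i,~ j \leq p ), \qquad \delta_i = |R_i|\,\beta - H(R_i) \geq 0,
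\]
where $|R_i| = \min(i-1,p)$ is the number of messages in the row. The first inequality improves (\ref{Bq}) when the rows have small entropy, and the second is useful when they have large entropy.

\begin{proposition} \label{one}
For $V \subseteq \{p+1,\ldots,d+1\}$ with $|V| \leq k-p$,
\[
B + \sum_{i \notin V} \delta_i \leq B_{|V|}.
\]
\begin{proof}
Let $J$ be the set of the $k-|V|$ smallest nodes outside $V$. Take the usual cut
\[
\{ W_i : i \in V \} ~\cup~ \{ S_i^j : j \in J,~ i>j,~ i \notin V \}.
\]
It determines the $W_j$, $j \in J$, in increasing order, and hence $M$. Counting $\alpha$ for each $W_i$ and $\beta$ for each $S_i^j$ bounds its entropy by $B_{|V|}$. Since $\{1,\ldots,p\} \subseteq J$, the cut contains the disjoint rows $R_i$, $i \notin V$. Count $H(R_i)$ instead of $|R_i|\,\beta$ for each of them.
\end{proof}
\end{proposition}

\begin{proposition} \label{two}
For $0 \leq b \leq k$,
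\[
2B + \sum_{i \leq b} H(R_i) \leq B_0 + B_b.
\]
\begin{proof}
Since $S^{<i}$ determines $W_{<i}$, we have $H(S^i | W_i\, S^{<i}) \leq H(S^i | W_i\, W_{<i})$. Since $S^i$ determines $W_i$, this is the same as
\[
H(W_i | W_{<i}) + H(S^i | S^{<i}) ~\leq~ H(S^i | W_{<i}) + H(W_i | S^{<i}).
\]
Sum over $i \leq k$. By the chain rule the left side becomes $H(W_1 \cdots W_k) + H(S^1 \cdots S^k) \geq 2B$. On the right, $W_{<i}$ determines all but $d+1-i$ of the messages in $S^i$, so that
\[
H(W_i | S^{<i}) \leq H(S^i | W_{<i}) \leq (d+1-i)\beta.
\]
Moreover $R_i$ is part of $S^{<i}$ and is determined by $W_i$, so that
\begin{equation} \label{row}
H(W_i | S^{<i}) \leq H(W_i | R_i) \leq \alpha - H(R_i).
\end{equation}
Thus the terms $H(S^i|W_{<i})$ sum to at most $B_0$. With (\ref{row}) used for $i \leq b$, the terms $H(W_i|S^{<i})$ sum to at most $B_b - \sum_{i \leq b} H(R_i)$.
\end{proof}
\end{proposition}

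\section{The outer bound} \label{S:3}

\begin{theorem} \label{main}
Let $p,q \geq 1$ with $p+q \leq k$, and let $n \geq 3$. Suppose that $V_1,\ldots,V_{n-2} \subseteq \{p+1,\ldots,d+1\}$ have sizes $q_s \leq k-p$, and that no node $i \leq p+q$ belongs to all of them. Then
\[
nB \leq B_q + \sum_{s=1}^{n-2} B_{q_s} + B_p - \binom{p}{2}\beta.
\]
In particular (\ref{D}) holds.
\begin{proof}
Add Proposition \ref{one} for $V_1,\ldots,V_{n-2}$ to Proposition \ref{two} for $b=p+q$. Every $\delta_i$ with $i \leq p+q$ occurs at least once, all $\delta_i$ are nonnegative, and $\delta_i + H(R_i) = |R_i|\,\beta$. Hence
\[
nB + \sum_{i \leq p+q} |R_i|\,\beta ~\leq~ \sum_{s=1}^{n-2} B_{q_s} + B_0 + B_{p+q}.
\]
The rows on the left contain $\binom{p}{2} + pq$ messages, and the term $pq\beta$ cancels by (\ref{id}). For (\ref{D}), take $p = \ell+m$ and use $\binom{\ell+m}{2} \geq \ell m$.
\end{proof}
\end{theorem}

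The weaker hypothesis allows a single set $V_1$, consisting of the last $q'$ nodes.

\begin{corollary} \label{three}
For positive integers $p,q,q'$ with $q,q' \leq k-p$ and $p+q+q' \leq d+1$,
\[
3B \leq B_p + B_q + B_{q'} - \binom{p}{2}\beta.
\]
\end{corollary}

\begin{example}
For $k=2p$ and $d=3p$, the choice $q=q'=p$ gives $B \leq B_p - p(p-1)\beta/6$. The gap found in \cite[Corollary 3.3]{D14} is $(p^2-1)\beta/16$. A gap of order $p^2\beta/6$ was obtained for linear codes in \cite{D15}.
\end{example}

\begin{example}
For $k=6$ and $d=7$, the choice $p=4$, $q=q'=2$ gives $3B \leq 8\alpha+27\beta$. At $\alpha=5\beta$ this lies $5\beta/3$ below the cut-set bound $B \leq 24\beta$. The gap obtained from (\ref{D}) in \cite{D14} is $3\beta/4$.
\end{example}

\begin{example}
For $k=d \geq 2$, the choice $p=k-1$, $q=q'=1$ gives $3B \leq (k+1)\alpha + \binom{k+1}{2}\beta$. This is the part of the trade-off that was determined in \cite{MT15}.
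\end{example}

\begin{example}
The minimum bandwidth codes of \cite{RSK11} exist for all $k \leq d$ and have $\alpha = d\beta$ and $B=B_0=B_1$. For these codes $B_p = B + \binom{p}{2}\beta$, so Theorem \ref{main} holds with equality when $q=q_1=\cdots=q_{n-2}=1$. The coefficient $\binom{p}{2}$ can therefore not be replaced by a larger function of $p$.
\end{example}

\end{document}
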